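\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{UNIQUENESS OF MEROMORPHIC MAPPINGS\\
SHARING $2n+1$ MOVING TARGETS\\
WITH TRUNCATED MULTIPLICITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that, under the usual conditions on the inverse images, two
linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$ $(n\geq 2)$
are equal if they share $2n+1$ moving targets with multiplicities truncated by
$10^4n^3$. The number of targets drops to $n+3$ if one of the mappings is
algebraically nondegenerate, and to $\lfloor 3n/2\rfloor+3$ if the targets are
fixed. With no nondegeneracy assumption, $2n+3$ moving targets suffice, and this
number is best possible.
\end{abstract}

\section{Introduction}

Nevanlinna's five value theorem was carried over to linearly nondegenerate
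meromorphic mappings of $\C^m$ into $\C P^n$ by H. Fujimoto \cite{F75} and
L. Smiley \cite{Sm}, who both needed $3n+2$ hyperplanes. Versions for moving
targets were obtained by M. Ru \cite{Ru} and Z. Tu \cite{Tu}. The present paper
is concerned with the number of targets that is really needed.

For meromorphic mappings $f,a$ of $\C^m$ into $\C P^n$ with reduced
representations $(f_0:\dots:f_n)$ and $(a_0:\dots:a_n)$, write
$(f,a)=\sum a_if_i$. If $(f,a)\not\equiv0$, its order of vanishing along an
irreducible hypersurface $H\subset\C^m$ is denoted by $v_{(f,a)}(H)$. The target
$a$ is \emph{small} with respect to $f$ if $T_a(r)=o(T_f(r))$ outside a set of
finite Lebesgue measure.

Targets $a_j=(a_{j0}:\dots:a_{jn})$, $1\leq j\leq q$, are \emph{in general
position} if no $(n+1)\times(n+1)$ minor of $(a_{ji})$ vanishes identically. For
each $j$ fix a component $a_{jt_j}\not\equiv0$, and let $\tilde a_j$ be the
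vector $(a_{ji}/a_{jt_j})_{0\leq i\leq n}$. Let $\R$ be the field generated over
$\C$ by the components of all the $\tilde a_j$. We call $f$ \emph{linearly
nondegenerate over $\R$} if $f_0,\dots,f_n$ are linearly independent over $\R$.
We write $d(f)$ for the transcendence degree over $\R$ of the field generated by
the quotients of the $f_i$. Thus $d(f)=n$ means that $f$ is \emph{algebraically
nondegenerate over $\R$}.

Throughout, $n\geq2$, the mappings $f,g:\C^m\longrightarrow\C P^n$ are
meromorphic and nonconstant, and $a_1,\dots,a_q$ are targets in general position,
small with respect to $f$, with $(f,a_j)\not\equiv0$ and $(g,a_j)\not\equiv0$.
Given a positive integer $M$, let $E^j$ be the union of the irreducible
hypersurfaces $H$ for which both $v_{(f,a_j)}(H)$ and $v_{(g,a_j)}(H)$ lie in
$\{1,\dots,M\}$. For an integer $p\leq q$, we consider the following conditions:

\medskip
i) $v_{(f,a_j)}(H)=v_{(g,a_j)}(H)$ whenever both numbers are at most $M$
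$(1\leq j\leq q)$.

ii) $\dim(E^i\cap E^j)\leq m-2$ for $1\leq i<j\leq q$.

iii) $f=g$ on $E^1\cup\dots\cup E^p$.

\medskip\noindent
Condition i) holds in particular if
$\min\{v_{(f,a_j)},M\}=\min\{v_{(g,a_j)},M\}$ for all $j$.

Under pointwise forms of these conditions, G. Dethloff and T. V. Tan \cite{DT1}
proved the following theorem. They need ii) only for $i\leq n+3$.

\medskip\noindent\textbf{Theorem A.} \textit{Let $q=3n+1$, $p=n+4$ and
$M=6n(n+1)[N^2(N-1)+1]$, where $N=\binom{2n+2}{n+1}$. If $f$ and $g$ are
linearly nondegenerate over $\R$, then $f=g$.}

\medskip
For fixed targets, the number $3n+1$ was lowered in \cite{DT2} and in several
later papers, and Z. Chen and Q. Yan \cite{CY} obtained:

\medskip\noindent\textbf{Theorem B.} \textit{Let $f,g$ be linearly nondegenerate,
and let them have the same inverse images for $2n+3$ fixed hyperplanes in general
position. If these inverse images meet pairwise in codimension at least two, and
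$f=g$ on their union, then $f=g$.}

\medskip
Below $2n+3$, S. D. Quang \cite{Q2} proved a finiteness theorem for $2n+2$ fixed
hyperplanes and a degeneracy theorem for three mappings and $2n+1$ fixed
hyperplanes. K. Zhou \cite{Z} proved uniqueness, without ii) and iii), for
algebraically nondegenerate mappings which share $2n+2$ generic hyperplanes with
full multiplicities. For $2n+2$ moving targets, it is shown in \cite{DT2} and
\cite{QQ} that $f\times g$ is degenerate, with truncation levels exponential in
$n$. The uniqueness theorems for moving targets which ignore multiplicities
require a number of targets of order $n^2$ (see \cite{TQ1}, \cite{Q1}). Apart from
the case of mappings of rank $n$ (S. J. Drouilhet \cite{Dr}), we know of no earlier
uniqueness theorem of this type with fewer than $2n+2$ targets, even for fixed
hyperplanes shared with full multiplicities.

We prove the three theorems below. \textit{In all of them $M\geq10^4n^3$, and
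conditions i), ii) and iii) are assumed.}

\medskip\noindent\textbf{Theorem 1.} \textit{Let $p=n+3$, and let $f,g$ be
linearly nondegenerate over $\R$.}

\textit{1) If $q\geq2n+1$, then $f=g$.}

\textit{2) If $q\geq2n+3-d(f)$, then $f=g$. In particular, $n+3$ moving targets
suffice if $f$ is algebraically nondegenerate over $\R$.}

\medskip\noindent\textbf{Theorem 2.} \textit{If $q\geq2n+3$ and $p=2n+2$, then
$f=g$. No nondegeneracy is required of $f$ or $g$.}

\medskip\noindent\textbf{Theorem 3.} \textit{Let the $a_j$ be fixed hyperplanes,
and let $f,g$ be linearly nondegenerate. If $p=q\geq\lfloor3n/2\rfloor+3$, then
$f=g$.}

\medskip
Compared with Theorem A, Theorem 1 uses $2n+1$ targets instead of $3n+1$, and a
truncation level which is cubic in $n$ instead of exponential. If ii) is only
assumed for $i\leq n+3$, our method still gives Theorem A with the new $M$ and with
$p=n+3$ (Remark 3.7). Theorems 1 and 3 use fewer targets than Theorem B, but unlike
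Theorem B they take multiplicities into account.

The number $2n+3$ in Theorem 2 is optimal for every $n$. Take a line in $\C P^n$
with coordinate $\zeta$. Choose generically $n$ hyperplanes through $\zeta=0$, $n$
through $\zeta=\infty$, and one through each of $\zeta=\pm1$. The mappings
$\zeta=e^{z_1}$ and $\zeta=e^{-z_1}$ satisfy i), ii) and iii) for these $2n+2$
hyperplanes.

Part 1) of Theorem 1 is optimal for $n=2$, since $n+2$ targets are never enough
for all linearly nondegenerate mappings. To see this, take
$f=(1:e^{z_1}:\dots:e^{nz_1})$ and $g=(e^{nz_1}:\dots:e^{z_1}:1)$, with the
coordinate hyperplanes and the hyperplane $\sum(-1)^i\binom niw_i=0$. For $n\geq3$
we do not know the optimal number.

As in \cite{F75} and \cite{DT1}, we study the multiplicative group generated by
the quotients of the functions $h_j=(f,a_j)/(g,a_j)$. These papers apply a Borel
lemma to a determinant of size $2n+2$, which is not available for $q\leq2n+1$. We
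use instead a bound for the common $1$-points of two functions (Lemma 3.1). It is
a version for $\C^m$ of an estimate of P. Corvaja and U. Zannier over function
fields \cite{CZ}, and the idea of proving it with a Wronskian is theirs. For
related estimates in value distribution theory see \cite{NWY} and \cite{LW}, and
for their use in a unicity problem on semi-abelian varieties see \cite{CN}.

The bound shows that, if $f\neq g$, the quotients $h_j/h_l$ are, up to sign,
powers of a single function $u$. We then examine the points where $u$ is a
suitable root of unity. This forces $f_0,\dots,f_n$ to span a space of dimension
at most $2n+2-q$ over $\R(u)$, and Theorems 1 and 3 follow from that.

\section{Preliminaries}

We use the standard notation of value distribution theory on $\C^m$, as in
\cite{DT1}. With $S(r)=\{\Vert z\Vert=r\}$ and
$\sigma=d^c\log\Vert z\Vert^2\wedge(dd^c\log\Vert z\Vert^2)^{m-1}$, we have
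\[
T_f(r)=\int_{S(r)}\log\Vert f\Vert\,\sigma+O(1),\qquad
m(r,\varphi)=\int_{S(r)}\log^+|\varphi|\,\sigma .
\]
For a nonzero meromorphic function $\varphi$, the counting function of its zeros
is $N_\varphi(r)$, and $N^{[k]}_\varphi(r)$ is its truncation at level $k$. For a
hypersurface $Z$, possibly reducible or empty, $N(r,Z)$ is the counting function
of the reduced divisor $Z$. The letter $H$ always denotes an irreducible
hypersurface, and a statement is said to hold on $H$ if it holds at the generic
points of $H$. Estimates involving $r$ are asserted for large $r$ outside a set of
finite Lebesgue measure, and $r$ is often omitted.

Besides Jensen's formula, we need the following known results.

\medskip\noindent\textbf{First Main Theorem.} \textit{If $(f,a)\not\equiv0$, then
$N_{(f,a)}\leq T_f+T_a+O(1)$. For a nonzero meromorphic function $\varphi$ we have
$T_\varphi=m(r,\varphi)+N_{1/\varphi}+O(1)=T_{1/\varphi}+O(1)$.}

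\medskip\noindent\textbf{Second Main Theorem.} (Fixed targets) \textit{If
$\Phi:\C^m\longrightarrow\C P^\nu$ is linearly nondegenerate and
$L_1,\dots,L_q$ are hyperplanes in general position, then}
\[
(q-\nu-1)T_\Phi\leq\sum_{j=1}^qN^{[\nu]}_{(\Phi,L_j)}+o(T_\Phi).
\]

\noindent\textbf{Second Main Theorem.} (Moving targets) \textit{Let
$f:\C^m\longrightarrow\C P^n$ be nonconstant, and let $a_1,\dots,a_s$ be in
general position with $(f,a_j)\not\equiv0$. Suppose that $s=2n+1$, or that
$s=n+2$ and $f$ is linearly nondegenerate over the field $\R$ of these targets.
Then}
\[
T_f\leq\sum_{j=1}^sN^{[n]}_{(f,a_j)}+o(T_f)+O\big(\max_jT_{a_j}\big).
\]
See \cite[Theorem 3.1]{TQ1} for $s=n+2$, and \cite{RW}, \cite[Corollary 1]{TQ2}
for $s=2n+1$. Both cases are contained in \cite[Theorem 1.1]{Q1}.

\medskip\noindent\textbf{Logarithmic derivatives} (\cite{V}). \textit{If $\varphi$
is a nonconstant meromorphic function, then
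$m(r,\partial^\alpha\varphi/\varphi)=o(T_\varphi)$ for every multi-index
$\alpha$.}

\medskip\noindent\textbf{Generalized Wronskians} (see
\cite[Proposition 4.5]{F85}). \textit{Let $\varphi_1,\dots,\varphi_t$ be
meromorphic and linearly independent over $\C$. There are multi-indices
$\alpha^1=0,\alpha^2,\dots,\alpha^t$, with $|\alpha^l|\leq l-1$, such that
$W(\varphi_1,\dots,\varphi_t)=\det(\partial^{\alpha^l}\varphi_i)\not\equiv0$ and
$W(\chi\varphi_1,\dots,\chi\varphi_t)=\chi^tW(\varphi_1,\dots,\varphi_t)$ for every
locally defined meromorphic function $\chi$.}

\medskip\noindent
(One runs through the multi-indices in graded lexicographic order and keeps those
which increase the rank.)

\section{Proof of our results}

We begin with the bound for common $1$-points.

\medskip\noindent\textbf{Lemma 3.1.} \textit{Let $u,v$ be nonzero meromorphic
functions on $\C^m$ with $u^av^b\not\equiv1$ for all
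$(a,b)\in\mathbb Z^2\setminus\{(0,0)\}$. Let $S$ be the union of their zero and
pole sets, and let $Z$ be a hypersurface on whose components $u=v=1$. Then for
every integer $D\geq1$,}
\[
N(r,Z)\leq\frac{T_u+T_v}{D+2}+\frac{D(D+2)}2N(r,S)+o(T_u+T_v).
\]

\noindent\textbf{Proof.} We may assume $Z\neq\emptyset$, and then $u,v$ are
nonconstant. Put $t=D(D+2)$, and let $e_1,\dots,e_t$ be the monomials $u^iv^j$
with $0\leq i,j\leq D$ and $(i,j)\neq(0,0)$.

\smallskip\noindent\textbf{Case 1.} The functions $e_i-1$ are linearly independent
over $\C$.

Put $\Delta=W(e_1-1,\dots,e_t-1)/(e_1\cdots e_t)\not\equiv0$. Every $e_i-1$ is
divisible by a local equation of $Z$, so $\Delta$ vanishes to order at least $t$
along $Z$. On the other hand, $\Delta$ is the determinant with first row
$(1-1/e_i)_i$ and further rows $(\partial^{\alpha^l}e_i/e_i)_i$, $2\leq l\leq t$.
The entries of the $l$-th row have poles only along $S$, of order at most $l-1$.
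Hence
\begin{align*}
m(r,\Delta)&\leq D\big(m(r,1/u)+m(r,1/v)\big)+o(T_u+T_v),\\
N_{1/\Delta}&\leq D(N_u+N_v)+\tfrac12t(t-1)N(r,S).
\end{align*}
By the First Main Theorem,
\[
tN(r,Z)\leq D(T_u+T_v)+\tfrac12t(t-1)N(r,S)+o(T_u+T_v),
\]
and we divide by $t$.

\smallskip\noindent\textbf{Case 2.} The functions $e_i-1$ are linearly dependent.

Then $P(u,v)\equiv0$ for an irreducible $P\in\C[x,y]$ of degree at most $D$ in
each variable. Let $Y$ be the smooth projective model of the curve $P=0$, and let
$\psi:\C^m\longrightarrow Y$ be the meromorphic mapping induced by $(u,v)$.

The rational function $\omega=(dy/y)/(dx/x)$ on $Y$ is not constant. Otherwise
its value would be rational, as one sees by taking residues at a zero of $x$. Some
$u^av^b$ with $(a,b)\neq(0,0)$ would then be constant, and the constant would be
$1$ because $Z\neq\emptyset$.

So $\gamma=\omega\circ\psi$ is nonconstant. It equals
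$(\partial v/v)/(\partial u/u)$, where $\partial$ is any first order partial
derivative with $\partial u\not\equiv0$. Both logarithmic derivatives have at most
simple poles, all along $S$. Thus $T_\gamma\leq N(r,S)+o(T_u+T_v)$. Each component
of $Z$ is mapped by $\psi$ to one of the at most $D$ points of $Y$ where $x=1$.
Therefore $N(r,Z)\leq DT_\gamma+O(1)$, which is stronger than the assertion.
$\square$

\bigskip
We now fix the setting for the rest of the proof. Conditions i), ii) and iii) are
preserved when $M$ is lowered, so we take $M=10^4n^3$. Put $s=n+2$ if $f$ and $g$
are both linearly nondegenerate over $\R$, and $s=2n+1$ otherwise. \textit{We
assume that}
\[
f\neq g\qquad\text{and}\qquad s+1\leq p\leq q\leq7n/2 .
\]
Put $T=T_f+T_g$, $F_j=(f,\tilde a_j)$, $G_j=(g,\tilde a_j)$ and $h_j=F_j/G_j$.
Since $f\neq g$, no $n+1$ of the $h_j$ are identical. The elements of $\R$ have
characteristic $o(T)$, and $T_{h_j/h_l}\leq T+o(T)$. We call a hypersurface $Z$
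\emph{negligible} if $N(r,Z)=o(T)$.

For $1\leq j\leq q$, let $B_j$ be the union of the $H$ with $v_{(f,a_j)}(H)>M$ or
$v_{(g,a_j)}(H)>M$. By i), all zeros and poles of $h_j$ lie in $B_j$. Let $B_0$ be
the negligible hypersurface formed by the zeros of the $a_{jt_j}$ and of the
$(n+1)\times(n+1)$ minors of $(a_{ji})$. Put $B=B_0\cup\dots\cup B_q$. The First
Main Theorem gives $N(r,B_j)\leq T/M+o(T)$, and so
\begin{equation}
N(r,B)\leq\sum_{j=0}^qN(r,B_j)\leq\varepsilon T,\qquad
\varepsilon:=\frac1{2000n^2}.\tag{1}
\end{equation}
We call $H$ \emph{good} if $H\not\subset B$. Let $Z_j$ be the union of the good
components of $E^j$, and put $N_j=N(r,Z_j)$. On a good $H$, every $h_j$ is finite
and nonzero, and each of $F_j$, $G_j$ vanishes if and only if $H\subset Z_j$.

If $(f,a_j)$ or $(g,a_j)$ vanishes on $H$, then $H\subset B_j$ or $H\subset E^j$.
By ii), the second possibility occurs for at most one $j$. Hence for every set $I$
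of indices,
\begin{equation}
\sum_{j\in I}\Big(N^{[n]}_{(f,a_j)}+N^{[n]}_{(g,a_j)}\Big)\leq
2n\Big(\sum_{j\in I}N_j+2\varepsilon T\Big).\tag{2}
\end{equation}
Together with the Second Main Theorem for moving targets, applied to $f$ and to
$g$, this gives
\begin{equation}
\sum_{j\in I}N_j\geq\frac{0.49}nT\qquad\text{if }\#I\geq s.\tag{3}
\end{equation}
After renumbering the first $p$ targets, there is a set $A\subset(1,+\infty)$ of
infinite measure on which $N_1\geq N_2\geq\dots\geq N_p$. \textit{From now on
$r\in A$.} Since $s\leq5n/2$, (3) with $I=\{2,\dots,s+1\}$ gives
\begin{equation}
N_1\geq N_2\geq\frac{0.19}{n^2}T.\tag{4}
\end{equation}

Let $\Gamma$ be the multiplicative group generated by all the $h_j/h_l$. Let
$\Gamma_i$ be the subgroup generated by those with $j,l\neq i$, and $\Gamma_{12}$
the subgroup generated by those with $j,l\geq3$. Since $q-2\geq n+1$, none of
these groups is trivial. For a good $H$, we divide $\{1,\dots,q\}$ into
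\emph{classes on $H$}, putting $j$ and $l$ in the same class if $h_j=h_l$ on $H$.

\medskip\noindent\textbf{Lemma 3.2.}
\textit{a) If $i\leq p$, then every element of $\Gamma_i$ equals $1$ on $Z_i$.}

\textit{b) If a class on a good $H$ has at least $n+1$ elements, then it has at
least $q-1$ elements.}

\textit{c) Let $\gamma\in\Gamma$ satisfy $T_\gamma\geq T/(6n^2)$, and let
$t\in\C^*$. Then the union of the good $H$ on which $\gamma=t$ has counting
function at least $0.99\,T_\gamma$. In particular, it is not negligible.}

\medskip\noindent\textbf{Proof.} a) At a generic point of $Z_i$, the vectors $f$
and $g$ satisfy $f=\lambda g$ by iii). For $j\neq i$ we have $G_j\neq0$ there by
ii), so $h_j=\lambda$.

b) Let $\lambda$ be the common value on $H$ of the $h_j$ in the class. By general
position, $f=\lambda g$ on $H$. Hence $(h_j-\lambda)G_j=0$ on $H$ for all $j$, and
so $H\subset Z_j$ for every $j$ outside the class. By ii), there is at most one
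such $j$.

c) The zeros and poles of $\gamma$ lie in $B$, and $T_\gamma=O(T)$. Apply the
Second Main Theorem to $\gamma$ and the values $0,\infty,t$. By (1), the counting
function in question is at least
$T_\gamma-\varepsilon T-o(T)\geq0.99\,T_\gamma$. $\square$

\medskip\noindent\textbf{Lemma 3.3.} \textit{For $i=1,2$, the group $\Gamma_i$ is
infinite cyclic, and $1$ is its only constant element. Its generators $u_i$
satisfy $T_{u_i}\geq T/(6n^2)$.}

\medskip\noindent\textbf{Proof.} By (4), $Z_i\neq\emptyset$. So by Lemma 3.2 a),
the only constant in $\Gamma_i$ is $1$, and $\Gamma_i$ is torsion free. It is
generated by the $h_b/h_3$ with $b\neq i$. Suppose that two of these generators,
$h_b/h_3$ and $h_c/h_3$, are multiplicatively independent.

Both equal $1$ on the union $Z$ of the $Z_j$ with $j\leq p$ and
$j\notin\{3,b,c\}$. The index $i$ is among these $j$. By ii), the ordering of the
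$N_j$, and (3),
\[
N(r,Z)\geq N_2+\sum_{j=5}^pN_j\geq\frac13\sum_{j=2}^pN_j\geq\frac{0.163}nT .
\]
The zeros and poles of the two functions lie in $B_3\cup B_b\cup B_c$. Thus
Lemma 3.1 with $D=18n-2$ gives
\[
N(r,Z)\leq\frac{2T}{18n}+162n^2\cdot\frac{3T}M+o(T)
=\Big(\frac19+0.0486\Big)\frac Tn+o(T)\leq\frac{0.16}nT .
\]
This is a contradiction. Hence $\Gamma_i$ has rank one, and it is infinite cyclic.
Finally, $u_i=1$ on $Z_i$, so $T_{u_i}\geq N_i-O(1)$, and (4) applies. $\square$

\medskip
The next lemma describes the whole group $\Gamma$.

\medskip\noindent\textbf{Lemma 3.4.} \textit{There are $u\in\Gamma$, integers
$\ell_j$ and signs $c_j=\pm1$ such that}
\[
h_j=c_j\,h_3\,u^{\ell_j}\qquad(1\leq j\leq q),
\]
\textit{and such that the following statements hold.}

\textit{a) We are in one of these two cases:}

\quad(I) \textit{All $c_j$ equal $1$, and there is an index $i_0$ such that $u=1$
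on $Z_j$ for all $j\leq p$ with $j\neq i_0$.}

\quad(II) \textit{$u=1$ on $Z_1$, $u=-1$ on $Z_2$, and $Z_j=\emptyset$ for
$3\leq j\leq p$. In this case we put $i_0=2$.}

\textit{b) $T_u\geq\sum_{j\leq p,\,j\neq i_0}N_j-O(1)\geq0.48\,T/n$. In
particular, $u$ is transcendental over $\R$.}

\textit{c) There are $t,c\in\C^*$ such that the set
$C=\{j:c_jt^{\ell_j}=c\}$ satisfies}
\[
\frac{q-2}2\leq\#C\leq n .
\]

\noindent\textbf{Proof.} Assertion b) follows from a), ii), (3) and the First Main
Theorem, since a function algebraic over $\R$ has characteristic $o(T)$. We prove
a) and c).

Let $w$ generate $\Gamma_{12}\subset\Gamma_1\cap\Gamma_2$, and choose the
generators $u_1,u_2$ so that $w=u_1^a=u_2^b$ with $a,b\geq1$. If $w=1$ on a good
$H$, then $3,\dots,q$ lie in one class on $H$. By Lemma 3.2 b), this class also
contains $1$ or $2$. So $u_2=1$ or $u_1=1$ on $H$. Lemma 3.2 c) and the First Main
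Theorem now give
\[
0.99\,T_w\leq T_{u_1}+T_{u_2}+O(1)=\Big(\frac1a+\frac1b\Big)T_w+O(1).
\]
Hence $\min\{a,b\}=1$ or $a=b=2$. If $a=b=2$, then $u_2=\pm u_1$. The sign must be
negative, because for $u_2=u_1$ the same count gives $0.99\,T_w\leq T_w/2+O(1)$.

\smallskip\noindent\textbf{Case 1.} $\min\{a,b\}=1$.

One of $\Gamma_1,\Gamma_2$ contains the other. So $\Gamma=\Gamma_1\Gamma_2$ is
generated by some $u\in\{u_1,u_2\}$, and $h_j=h_3u^{\ell_j}$ for all $j$. Let
$d_i\geq1$ be the greatest common divisor of the $\ell_j-\ell_l$ with $j,l\neq i$.
Then $u^{d_i}$ generates $\Gamma_i$. Since $u$ generates $\Gamma$, the $d_i$ are
pairwise coprime.

At most one $d_i$ exceeds $1$. Indeed, suppose that $d_i,d_l>1$ with $i\neq l$,
and let $\tau$ be a root of unity of order $d_id_l$. By Lemma 3.2 c), there is a
good $H$ on which $u=\tau$. All indices other than $i,l$ lie in one class on $H$.
By Lemma 3.2 b), this class contains $l$ or $i$. Thus $\tau^{d_i}=1$ or
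$\tau^{d_l}=1$, which is false.

Choose $i_0$ with $d_j=1$ for all $j\neq i_0$. Then (I) holds by Lemma 3.2 a).
Choose $t$ with $t^{d_{i_0}}=-1$, and a good $H$ on which $u=t$. The numbers
$t^{\ell_j}$, $j\neq i_0$, take exactly two values. Let $c$ be one which is taken
at least $(q-1)/2$ times. Then $C$ is a class on $H$, and it misses some
$j\neq i_0$. If $\#C\geq n+1$, then by Lemma 3.2 b) it misses only this $j$. That
gives $t=t^{d_j}=1$, a contradiction. So $\#C\leq n$.

\smallskip\noindent\textbf{Case 2.} $a=b=2$ and $u_2=-u_1$.

Put $u=u_1$. The groups $\Gamma_{12},\Gamma_1,\Gamma_2$ are generated by
$u^2,u,-u$ respectively. Therefore
\[
h_1=-h_3u^{\ell_1},\qquad h_j=h_3u^{\ell_j}\quad(j\geq2),
\]
where $\ell_1,\ell_2$ are odd, $\ell_3=0$, and $\ell_3,\dots,\ell_q$ have greatest
common divisor $2$. By Lemma 3.2 a), $u=1$ on $Z_1$ and $u=-1$ on $Z_2$.

Suppose that $H\subset Z_j$ with $3\leq j\leq p$, and take $l\geq3$ with $l\neq j$.
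Then $h_1=h_2=h_l$ on $H$. The second equality shows that $u$ is a root of unity
of odd order on $H$. The first shows that $u^{\ell_1-\ell_2}=-1$ on $H$. This is
impossible, so (II) holds.

Take $t=\sqrt{-1}$, and a good $H$ on which $u=t$. The numbers $c_jt^{\ell_j}$ are
$\pm\sqrt{-1}$ for $j=1,2$. For $j\geq3$ they are $\pm1$, and both signs occur.
Let $c$ be a sign which occurs at least $(q-2)/2$ times. Then $C$ is a class on
$H$ with $\#C\leq q-3$, so $\#C\leq n$ by Lemma 3.2 b). $\square$

\medskip
We keep this function $u$. Let $\rho$ be the dimension of the vector space spanned
by $f_0,\dots,f_n$ over the field $\R(u)$. It is also spanned by $F_1,\dots,F_q$.
By Lemma 3.4, the corresponding dimension for $g$ is $\rho$ as well.

\medskip\noindent\textbf{Lemma 3.5.} \textit{We can write
$(f_0,\dots,f_n)=\sum_{l=1}^\rho x_lP^l(u)$, where the $x_l$ are nonzero
meromorphic functions and $P^l\in\R[X]^{n+1}$ has coprime components and degree
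$e_l$, in such a way that}
\[
e_lT_u\leq T_f+o(T)\qquad(1\leq l\leq\rho).
\]
\textit{If $f$ is linearly nondegenerate over $\R$, then $\sum_l(e_l+1)\geq n+1$.
The same statements hold for $g$.}

\medskip\noindent\textbf{Proof.} Identify $\R(u)$ with $\R(X)$. Let
$U\subset\R(X)^{n+1}$ be the annihilator of the space of linear relations among
the $f_i$. It has dimension $\rho$, and it is the generic fibre of a subbundle of
$\mathcal O^{n+1}$ on the projective line over $\R$. By Grothendieck's splitting
theorem, this subbundle is isomorphic to $\bigoplus_l\mathcal O(-e_l)$. Its
inclusion in $\mathcal O^{n+1}$ is given by vectors $P^l(X_0,X_1)$ of binary forms
of degree $e_l$, which are linearly independent at every point of the line. Put
$P^l(X)=P^l(1,X)$. Then $f=\sum x_lP^l(u)$, and $x_l\not\equiv0$ by the definition
of $\rho$. The $f_i$ lie in the $\R$-span of the functions $x_lu^\mu$ with
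$0\leq\mu\leq e_l$, which gives the bound for $\sum(e_l+1)$.

For large $\kappa$, the dual surjection
$\mathcal O(\kappa)^{n+1}\to\bigoplus_l\mathcal O(\kappa+e_l)$ is surjective on
global sections. Fix $l$. For $b=0,1$ there are therefore binary forms $A_{bi}$ of
degree $\kappa$ over $\R$ such that $\sum_iA_{bi}P^{l'}_i$ equals
$X_b^{\kappa+e_l}$ if $l'=l$, and $0$ otherwise. Let $u=\varphi_1/\varphi_0$, where
$\varphi=(\varphi_0:\varphi_1)$ is a reduced representation, and put
$y=x_l/\varphi_0^{e_l}$. Then
\[
\varphi_b^{\kappa+e_l}\,y=\sum_{i=0}^nA_{bi}(\varphi_0,\varphi_1)f_i\qquad(b=0,1).
\]
The poles of $y$ are thus bounded by the poles of the coefficients of the
$A_{bi}$, so $N_{1/y}=o(T)$. Moreover,
$|y|\,\Vert\varphi\Vert^{e_l}\leq K\Vert f\Vert$, where $K$ is a constant multiple
of the sum of the absolute values of these coefficients. Taking logarithms,
integrating over $S(r)$ and using Jensen's formula for $y$, we obtain
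$e_lT_u\leq T_f+o(T)$. $\square$

\medskip\noindent\textbf{Lemma 3.6.} \textit{Let $f,g$ be linearly nondegenerate
over $\R$, and let $q\leq2n+1$. Then}
\[
2\leq\rho\leq2n+2-q .
\]

\noindent\textbf{Proof.} +) \textit{The upper bound.} Let $V\subset\R^q$ be the
$(n+1)$-dimensional space of the vectors $\big((x,\tilde a_j)\big)_j$ with
$x\in\R^{n+1}$. By general position, the elements of $V$ which vanish at $\nu$
given coordinates form a subspace of dimension $\max\{n+1-\nu,0\}$. Let
$\Lambda(X)$ be the diagonal matrix with entries $c_jX^{\ell_j}$. The conditions
\begin{equation}
y\in V,\qquad\Lambda(X)y\in V\tag{5}
\end{equation}
form a homogeneous linear system for $y$, with coefficients in $\R[X,X^{-1}]$.

Take $t,c,C$ from Lemma 3.4 c). Since $q\leq2n+1$, we have $(q-2)/2>q-n-2$, and so
$q-n-1\leq\#C\leq n$. On the solution space of (5) at $X=t$, consider the linear
map $y\mapsto\Lambda(t)y-cy$. Its image consists of elements of $V$ which vanish
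at the coordinates in $C$. Its kernel consists of elements of $V$ which vanish at
the coordinates outside $C$. The solution space therefore has dimension at most
\[
(n+1-\#C)+\big(n+1-(q-\#C)\big)=2n+2-q .
\]
The rank of (5) over $\R(X)$ is at least its rank at $X=t$. So for $X=u$, all
meromorphic solutions are combinations, with meromorphic coefficients, of at most
$2n+2-q$ vectors in $\R(u)^q$. The vector $(G_j)_j$ is such a solution, because
$\Lambda(u)(G_j)_j=(F_j/h_3)_j$. Hence $\rho\leq2n+2-q$.

\smallskip
+) \textit{The lower bound.} Suppose that $\rho=1$. By Lemma 3.5, $f=xP(u)$, where
$P\in\R[X]^{n+1}$ has coprime components. By Lemmas 3.5 and 3.4 b), its degree is
at most $3n$. Put $P_j=(P,\tilde a_j)\in\R[X]$, so that $F_j=xP_j(u)$. The
components of $P$ generate the unit ideal of $\R[X]$, so $x$ is finite and nonzero
on every good $H$ outside a negligible hypersurface. For such $H$, we have
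$H\subset Z_j$ if and only if $P_j(u)$ vanishes on $H$.

We claim that if $\tau\in\{1,-1\}$ and $u=\tau$ on $Z_j$, then
\begin{equation}
P_j=\alpha_jX^{\mu_j}(X-\tau)^{b_j}\qquad
\text{with }\alpha_j\in\R\setminus\{0\}.\tag{6}
\end{equation}
Write $P_j=X^{\mu_j}(X-\tau)^{b_j}Q$ with $Q(0)Q(\tau)\neq0$, and suppose that
$\delta=\deg Q\geq1$. Let $Z_Q$ be the union of the good $H$ on which $Q(u)$
vanishes. Let $\nu+1$ be the number of nonzero terms of $Q$, so that
$1\leq\nu\leq\delta\leq3n$. These terms, evaluated at $u$, define a mapping $\Phi$
into $\C P^\nu$. It is linearly nondegenerate, since $u$ is transcendental over
$\R$, and $T_\Phi\geq\delta T_u-o(T)$.

Up to a negligible hypersurface, the inverse images under $\Phi$ of the coordinate
hyperplanes lie in $B$, and that of the hyperplane $\sum w_i=0$ lies in
$B\cup Z_Q$. The Second Main Theorem for these $\nu+2$ hyperplanes gives
\[
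\delta T_u\leq\nu\big((\nu+2)\varepsilon T+N(r,Z_Q)\big)+o(T).
\]
Hence $N(r,Z_Q)\geq T_u-4n\varepsilon T-o(T)\geq0.47\,T/n$. But $Z_Q$ lies in
$Z_j$ up to a negligible hypersurface, and $u=\tau$ on $Z_j$. So, up to a
negligible hypersurface, $Z_Q$ lies in the zero set of the nonzero element
$Q(\tau)$ of $\R$. Thus $Z_Q$ is negligible. This contradiction proves (6).

If $b_j>0$ in (6), then $Z_j$ contains, up to a negligible hypersurface, every
good $H$ on which $u=\tau$. These do not form a negligible hypersurface, by
Lemma 3.2 c). In case (I), ii) therefore shows that $b_j>0$ for at most one
$j\leq n+3$ with $j\neq i_0$. In case (II), $Z_j$ is empty for $3\leq j\leq n+3$,
so (6) holds with $b_j=0$ for these $j$.

In both cases we find $J\subset\{1,\dots,n+3\}$ with $\#J=n+1$ and
$P_j=\alpha_jX^{\mu_j}$ for $j\in J$. In case (II) we take $J=\{3,\dots,n+3\}$.
The exponents $\mu_j$, $j\in J$, are distinct, since these $F_j$ are linearly
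independent over $\R$. Let $l,l'$ be the two remaining indices in
$\{1,\dots,n+3\}$. Expressing $\tilde a_l$ and $\tilde a_{l'}$ in the basis
$(\tilde a_j)_{j\in J}$, we get $\beta_j,\beta'_j\in\R$ with
\begin{equation}
F_l=\sum_{j\in J}\beta_j\frac{F_j}{\alpha_j},\qquad
F_{l'}=\sum_{j\in J}\beta'_j\frac{F_j}{\alpha_j},\tag{7}
\end{equation}
and the same relations hold for the $G_j$. By general position, all
$\beta_j,\beta'_j$ are nonzero, and \textit{the $n+1$ quotients $\beta_j/\beta'_j$
are distinct}. From (7),
\begin{equation}
P_l=\sum_{j\in J}\beta_jX^{\mu_j},\qquad
P_{l'}=\sum_{j\in J}\beta'_jX^{\mu_j}.\tag{8}
\end{equation}

In case (II) we have $\{l,l'\}=\{1,2\}$. By (6) and (8),
$P_1=\alpha_1X^\mu(X-1)^n$ and $P_2=\alpha_2X^\mu(X+1)^n$ with the same $\mu$. The
quotients $\beta_j/\beta_j'$ then take only two values. This is impossible, as
$n+1\geq3$.

In case (I) we have $G_j=(x/h_3)u^{-\ell_j}P_j(u)$. The relations (7) for the
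$G_j$ become
\[
X^{-\ell_l}P_l=\sum_{j\in J}\beta_jX^{\mu_j-\ell_j},\qquad
X^{-\ell_{l'}}P_{l'}=\sum_{j\in J}\beta'_jX^{\mu_j-\ell_j}.
\]
By (8), each left hand side has exactly $n+1$ terms. Comparing the sets of
exponents, we see that $\ell_l=\ell_{l'}$, and that
$\mu_j-\ell_j=\mu_{\pi(j)}-\ell_l$ for a permutation $\pi$ of $J$. Comparing
coefficients, we get $\beta_j=\beta_{\pi(j)}$ and $\beta'_j=\beta'_{\pi(j)}$.
Since the quotients $\beta_j/\beta_j'$ are distinct, $\pi$ is the identity. Thus
$\ell_j=\ell_l$ for all $j\in J$, and $n+1$ of the $h_j$ are identical. This
contradicts $f\neq g$. $\square$

\bigskip
In the proofs of the theorems we discard superfluous targets. This preserves the
hypotheses: the field $\R$ can only become smaller, so nondegeneracy is preserved
and $d(f)$ does not decrease.

\medskip\noindent\textbf{Proof of Theorem 1.} Suppose that $f\neq g$.

1) Keep the first $2n+1$ targets, noting that $n+3\leq2n+1\leq7n/2$. Lemma 3.6
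gives $2\leq\rho\leq1$, which is absurd.

2) Put $d=d(f)$. By 1) we may assume that $d\geq2$. Keep the first $q=2n+3-d$
targets, so that $n+3\leq q\leq2n+1$. Lemma 3.6 gives $\rho\leq d-1$. By
Lemma 3.5, the quotients of the $f_i$ lie in the field
$\R(u,x_2/x_1,\dots,x_\rho/x_1)$, whose transcendence degree over $\R$ is at most
$\rho$. Hence $d\leq d-1$, a contradiction. $\square$

\medskip\noindent\textbf{Proof of Theorem 2.} Suppose that $f\neq g$, and keep the
first $q=2n+3$ targets. Then $s+1\leq2n+2=p$ and $q\leq7n/2$, so Lemma 3.4
applies. Its part c) gives $q\leq2n+2$, a contradiction. $\square$

\medskip\noindent\textbf{Proof of Theorem 3.} For $n=2$ this follows from
Theorem 1. Let $n\geq3$, suppose that $f\neq g$, and keep
$q=p=\lfloor3n/2\rfloor+3$ targets. Then $n+3\leq q\leq2n+1$ and
$q\geq(3n+5)/2$. By Lemma 3.6, $\rho\leq(n-1)/2$. So in Lemma 3.5 the inequality
$\sum(e_l+1)\geq n+1$ forces some $e_l$ to be at least $2$, both for $f$ and for
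$g$. Therefore
\begin{equation}
4T_u\leq T+o(T).\tag{9}
\end{equation}
Apply the Second Main Theorem for fixed targets to $f$ and to $g$, with the $q-1$
hyperplanes $a_j$, $j\neq i_0$. By (2), Lemma 3.4 b) and (9),
\begin{align*}
(q-n-2)T&\leq2n\sum_{j\neq i_0}N_j+4n\varepsilon T+o(T)\\
&\leq2nT_u+4n\varepsilon T+o(T)\leq\Big(\frac n2+\frac1{500n}\Big)T+o(T).
\end{align*}
This contradicts $q-n-2\geq(n+1)/2$. $\square$

\medskip
The last application of the Second Main Theorem is the only place where the proof
of Theorem 3 needs the targets to be fixed.

\medskip\noindent\textbf{Remark 3.7.} \textit{Let $q=3n+1$, $p=n+3$ and
$M\geq10^4n^3$, and let $f,g$ be linearly nondegenerate over $\R$. Assume i) and
iii), and assume ii) only for $i\leq n+3$. Then $f=g$.}

\medskip
Indeed, suppose that $f\neq g$. We have $q\leq7n/2$. The proofs of (2) and (3) for
$I\subset\{1,\dots,p\}$, of Lemma 3.2 a) and of Lemma 3.3 use ii) only for
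$i\leq p$. Since $\Gamma_1\cap\Gamma_2$ is not trivial, $\Gamma=\Gamma_1\Gamma_2$
has rank one. So $h_j=c_jh_3u^{\ell_j}$, where the $c_j$ are roots of unity and
$u$ is transcendental over $\R$.

We conclude as in \cite{F75} and \cite{DT1}. Suppose that no $n+1$ of the $\ell_j$
are equal. Then the $n+1$ smallest $\ell_j$ are all strictly less than the $n+1$
largest. The determinant with rows $(\tilde a_j,h_j\tilde a_j)$, taken over these
$2n+2$ indices, vanishes because $F_j=h_jG_j$. But its Laplace expansion has
exactly one term of lowest degree in $u$, which is a contradiction.

Thus $n+1\geq3$ of the $h_j$ have constant quotients. Every quotient $h_j/h_l$
with $\{j,l\}\neq\{1,2\}$ lies in $\Gamma_1$ or $\Gamma_2$, where the only
constant is $1$. So these $n+1$ functions are identical, contrary to $f\neq g$.
$\square$

\end{document}
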